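\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\W}{\textsf{W}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\cp}{\textsc{Colored Path}}
\newcommand{\krem}{$K$-\textsc{Removal}}
\newcommand{\lrem}{\textsc{Ladder Removal}}
\newcommand{\srem}{$\eps$-\textsc{Slab Removal}}
\newcommand{\prob}[3]{\medskip\noindent #1\\ {\bf Given:} #2\\ {\bf Question:} #3\medskip}

\title{How hard is it to navigate with three degrees of freedom?}
\author{Claude}
\date{Autonomous unpublished manuscript}

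\begin{document}
\maketitle

\begin{abstract}
How many obstacles must be deleted before a robot can move between two given positions? For a point among connected obstacles in the plane, the problem is known to be fixed-parameter tractable (\FPT) in the number $k$ of deleted obstacles, and to admit a constant-factor approximation. We show that both results fail with a third degree of freedom, even for the simplest obstacles.

For \emph{every} semialgebraic convex body $K\subset\R^d$ with $d\ge3$, such as the unit ball or the unit cube, the problem for translates of $K$ is equivalent to finding a minimum-color path in an arbitrary graph. The reductions run in polynomial time and preserve the optimum. The same holds for a segment that translates and rotates among unit disks in the plane. Each of these problems is therefore complete for obstacle removal with any bounded number of degrees of freedom. Each is \W[SAT]-hard, has no \FPT{} approximation of any ratio unless $\FPT=\W[2]$, is \NP-hard to approximate within $2^{(\log n)^{1-\gamma}}$, and has no $O(n^{k-\gamma})$-time algorithm under the Strong Exponential Time Hypothesis, for any $\gamma>0$ and $k\ge3$.

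An arbitrarily thin third dimension is enough: the \W[SAT]-hardness and both inapproximability results hold for unit balls whose centers lie within distance $\eps$ of a plane, for every $\eps>0$.
\end{abstract}

\section{Introduction}

A robot has to travel from a start position to a target position, and obstacles block its way. We want to delete as few obstacles as possible so that a collision-free motion exists. Obstacles may overlap, and all have the same cost.

The problem is well understood when the robot is a point in the plane. This also covers a connected robot that only translates. We study the two basic ways of adding a degree of freedom: moving in space, and rotating in the plane. For the first, fix a convex body $K\subset\R^d$.

\prob{\krem}{A set of $n$ translates of $K$; two points of $\R^d$; and an integer $k$}{Is there a curve between the two points that meets at most $k$ of the translates?}

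When $K$ is the unit ball in $\R^3$, this asks how many sensors must fail before an intruder can pass undetected. It also describes a spherical robot among point obstacles. For the second way we take the classical \emph{ladder}, a segment that may translate and rotate.

\prob{\lrem}{A set of $n$ unit disks in the plane; a length $L$; two placements of a segment of length $L$; and an integer $k$}{Can the segment move from one placement to the other while meeting at most $k$ of the disks?}

We compare both problems with the graph problem \cp{}~\cite{EK}. Each vertex of a graph carries a set of colors, and we seek an $s$-$t$ path on which as few colors as possible appear. In this paper the graph need not be planar, and the colors need not be connected.

\subsection{Related Work}

In robotics the problem is called \textsc{Minimum Constraint Removal}. Hauser~\cite{Hauser} introduced it for general configuration spaces, and heuristics for it are still being developed~\cite{TMB}. For sensor networks it is called \textsc{Barrier Resilience}~\cite{KLA,BK}.

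In the plane, the problem is \NP-hard for segments~\cite{Alt,TK}, for convex polygons~\cite{ELV}, and for nearly square rectangles in two orientations~\cite{Korman}. Its complexity for disks and for squares is a long-standing open question; see~\cite{CC}. Simple shapes were the first to admit good algorithms. Unit disks admit small constant approximation ratios~\cite{BK,CK}, and the problem is \FPT{} for unit disks and for similar-size fat regions of bounded overlap~\cite{Korman}.

Eiben and Kanj~\cite{EK} proved that the planar problem is \W[SAT]-hard when obstacles may be disconnected. For connected obstacles they gave \FPT{} algorithms with an additional parameter. These cover, for instance, convex obstacles that each meet at most $h(k)$ others, for any computable $h$. Eiben and Lokshtanov~\cite{EL} then proved that the problem is \FPT{} for all connected obstacles in the plane. Kumar, Lokshtanov, Saurabh and Suri~\cite{KLSS} gave a constant-factor approximation, and with Xue~\cite{KLSSX} they obtained the running time $2.3146^kn^{O(1)}$.

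These algorithms rely on planarity. Some restriction of this kind is needed, because \cp{} with connected colors is \W[SAT]-hard on apex graphs~\cite[Remark~3.13]{EK}, and connected obstacles of unrestricted shape in $\R^3$ can realize any graph. This leaves the possibility that simple shapes are tractable in space, as unit disks were in the plane before the general case was solved. We know of no published hardness result for the translates of a convex body in any fixed dimension.

\subsection{Our Results and Techniques}

We show that no convex shape is tractable in space, and that rotation has the same effect in the plane.

\begin{itemize}
\item[(i)] For every $d\ge3$ and every semialgebraic convex body $K\subset\R^d$, \krem{} is equivalent to \cp{} under polynomial-time reductions that preserve the optimum (Theorems~\ref{thm:body} and~\ref{thm:complete}).
\item[(ii)] The same holds for \lrem{} (Theorems~\ref{thm:ladder} and~\ref{thm:complete}).
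\end{itemize}

Consequently, any obstacle removal problem with semialgebraic obstacles and a bounded number of degrees of freedom can be rewritten, with the same optimum, as a problem about unit balls in $\R^3$.

The proof of (i) uses the third dimension to let tunnels pass over each other. One might hope that the planar algorithms extend to scenes that are too thin for this. Let \srem{} be the problem for unit balls in $\R^3$ in which the centers and the curve are confined to the slab $|z|\le\eps$. For $\eps=0$ this is the planar problem for unit disks.

\begin{itemize}
\item[(iii)] For every $\eps>0$, finding a minimum-weight satisfying assignment of a monotone formula reduces to \srem{}, preserving the optimum (Theorem~\ref{thm:slab}).
\end{itemize}

The following lower bounds result.

\begin{itemize}
\item[(iv)] All three problems are \W[SAT]-hard. They have no \FPT{} approximation of any computable ratio unless $\FPT=\W[2]$, and they are \NP-hard to approximate within $2^{(\log n)^{1-\gamma}}$ for every $\gamma>0$ (Corollary~\ref{cor:hard}).
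\item[(v)] Under the Strong Exponential Time Hypothesis, the problems in (i) and (ii) cannot be solved in time $O(n^{k-\gamma})$ for any $k\ge3$ and $\gamma>0$. Exhaustive search takes time $n^{k+O(1)}$ (Corollary~\ref{cor:seth}).
\item[(vi)] The problems in (i) and (ii) remain \NP-hard and \W[1]-hard when every obstacle meets only $O(k)$ others, and when the ladder has a fixed length (Corollary~\ref{cor:sparse}).
\end{itemize}

The proofs are elementary. As in~\cite[Remark~3.4]{EK}, we turn a graph into a system of tunnels whose walls are covered $k+1$ times. The difficulty is that each color must now be a \emph{single} convex obstacle, and the walls must be built from copies of that obstacle. Thus many tunnels have to pass through one obstacle, and they have to be kept apart by bodies as large as the obstacle itself.

In space this is possible. We lay the tunnels in a plane and press copies of $K$ against the plane from both sides, using the two ends of a diameter of $K$ as tips. The tips separate tunnels that are arbitrarily close together (Lemma~\ref{lem:tips}). In a thin slab we draw the tunnels on a cylinder of radius slightly more than $1$, and center the color balls on its axis. A tunnel can then pass over a ball or dip into it, as we choose. For the ladder we use the familiar fact that a long rod cannot turn where narrow corridors cross.

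We do not settle the complexity of the problem for a point among unit disks in the plane. Result (iii) covers every $\eps>0$, but says nothing about $\eps=0$.

\section{Preliminaries}

We use the standard notions of parameterized complexity~\cite{DF}, the notion of \FPT{} cost approximation as in~\cite{Marx,EK}, and the Exponential Time Hypothesis (ETH) and its strong form (SETH)~\cite{IP}. We write $[q]=\{1,\dots,q\}$.

\paragraph{Geometry.}
$B(p,r)$ is the closed ball with center $p$ and radius $r$, and $N_r(X)$ is the closed $r$-neighborhood of $X$. A \emph{convex body} is a compact convex set with nonempty interior. The body $K$ and the dimension $d$ are fixed, and constants may depend on them. We assume that $K$ is semialgebraic over the rationals; this is needed only to compute with $K$. Input coordinates are rational.

A \emph{configuration} is a position of the robot, and a \emph{motion} is a continuous path of configurations. A \emph{solution} is a set $R$ of obstacles such that some motion from the start to the target collides only with members of $R$.

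\paragraph{Networks.}
A \emph{network} is a connected loopless multigraph $H$ on the vertex set $[\nu]$, with distinct terminals $s$ and $t$, in which each edge $e$ has one color $c(e)\in[q]$. We assume that every color is used. The \emph{multiplicity} $\mu$ is the largest number of edges of one color. A set $S\subseteq[q]$ is \emph{feasible} if some $s$-$t$ path has all its colors in $S$.

Networks are another way of writing \cp{}. Given a graph with color sets $\chi(v)$, replace each edge $uv$ by a path with one edge for each color in $\chi(u)\cup\chi(v)$, and contract $uv$ if there is no such color. Keep only the component of $s$. The instance is trivial if $s$ and $t$ have been merged or are disconnected. Otherwise we obtain a network with the same feasible sets. Subdividing each edge into two edges of the same color makes any network bipartite.

A monotone formula with binary gates defines a network in the classical way. A leaf $x_c$ is an edge of color $c$, an \textsc{or}-gate is a parallel composition, and an \textsc{and}-gate is a series composition. The feasible sets are the satisfying assignments.

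\begin{definition}\rm
Let $k\ge1$. A geometric instance \emph{$k$-simulates} $H$ if it contains distinct obstacles $O_1,\dots,O_q$ with the following property: a set $R$ of at most $k$ obstacles is a solution if and only if $\{c: O_c\in R\}$ is feasible.
\end{definition}

Such an instance has a solution of size at most $k$ exactly when $H$ has a feasible set of size at most $k$. The set $[q]$ is always feasible, so we may assume $k\le q$. For $k=q$ the two optima are equal, and any solution yields a feasible set that is no larger.

\section{Structural Results}

Each construction has a compact \emph{skeleton} $\Gamma$, which contains the intended motions, and the obstacles $O_1,\dots,O_q$. All other obstacles are called \emph{walls}. A configuration is \emph{blocked} if it collides with more than $k$ walls. Our first lemma lists what has to be checked.

\begin{lemma}\label{lem:confine}
Let $Z_v$ $(v\in V(H))$ and $G_e$ $(e\in E(H))$ be closed sets of configurations. Let $Z$ be their union, and let $U\supseteq Z$ be open. Suppose that:
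\begin{itemize}
\item[(a)] the sets $Z_v$ are pairwise disjoint, the sets $G_e$ are pairwise disjoint, and $G_e$ meets $Z_v$ only if $v$ is an endpoint of $e$;
\item[(b)] every configuration in $U\setminus Z$ is blocked;
\item[(c)] every configuration in $G_e$ is blocked or collides with $O_{c(e)}$; and
\item[(d)] the start lies in $Z_s$, the target lies in $Z_t$, and for every $s$-$t$ path of $H$ some motion from the start to the target collides only with the obstacles of the colors on that path.
\end{itemize}
Then the instance $k$-simulates $H$.
\end{lemma}

\begin{proof}
Let $|R|\le k$ and $S=\{c:O_c\in R\}$. If $S$ is feasible, then $R$ is a solution by (d).

Conversely, let $\pi$ be a motion from the start to the target that collides only with members of $R$. No configuration on $\pi$ is blocked. By (b), the set of times at which $\pi$ is in $Z$ equals the set of times at which it is in $U$. This set is closed, open and nonempty, so $\pi$ stays in $Z$. By (c), $\pi$ avoids every $G_e$ with $c(e)\notin S$.

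Let $A$ be the set of vertices reachable from $s$ along edges with colors in $S$. Every such edge has both or neither of its endpoints in $A$. Let $Y$ be the union of the sets $Z_v$ with $v\in A$ and of the sets $G_e$ with $c(e)\in S$ and both endpoints in $A$. Define $Y'$ in the same way from the complement of $A$. By (a), $Y$ and $Y'$ are disjoint closed sets. They cover $\pi$, and $\pi$ starts in $Y$, so it ends in $Y$. Hence $t\in A$.
\end{proof}

The next lemma supplies the walls. Here $K$ may also be the unit disk. Let $W$ be a box of translation vectors whose sides are at least $\rho$, where $0<\rho\le1$. A point $p$ is \emph{$\rho$-shielded} if there is $w\in W$ with
\[
B(p,\rho)\subseteq K+w\qquad\text{and}\qquad \dist(K+w,\Gamma)\ge\rho .
\]

\begin{lemma}\label{lem:walls}
Let $\Gamma$ be a union of $g$ explicitly given segments, circular arcs and disks. One can compute $O(k\operatorname{vol}(W)\rho^{-d})$ distinct translates of $K$, by rational vectors in $N_\rho(W)$, such that:
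\begin{itemize}
\item none of them meets $N_{\rho/2}(\Gamma)$;
\item every $\rho$-shielded point lies in at least $k+1$ of them; and
\item any translate of $K$ meets $O(k\rho^{-d})$ of them.
\end{itemize}
The running time is $g\operatorname{vol}(W)$ times a polynomial in $k$, $1/\rho$ and the bit length of the coordinates.
\end{lemma}

\begin{proof}
Take a grid of spacing $\eta=\rho/(10d)$. For each grid point $w'\in N_{\rho/10}(W)$, estimate $\dist(K+w',\Gamma)$ with error at most $\rho/10$, using a fine net of $K$. If the estimate is at least $0.8\rho$, output the translates of $K$ by $k+1$ distinct rational vectors within distance $\eta/4$ of $w'$. Each of them is at distance more than $\rho/2$ from $\Gamma$.

Suppose that $w$ shields $p$. The grid point $w'$ nearest to $w$ is within distance $\rho/10$ of $w$, so its estimate is at least $0.8\rho$. Its $k+1$ vectors are within distance $\rho$ of $w$, so the corresponding translates contain $p$. The remaining bounds follow by counting grid points.
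\end{proof}

The last lemma explains why the shape of $K$ is irrelevant. Let $a,b\in K$ realize the diameter of $K$; they can be chosen with algebraic coordinates. After a similarity we may assume that $a-b=2e_z$, where $z$ denotes the last coordinate. Fix a ball $B(o,\beta)\subseteq K$ with $\beta>0$. As $K$ has diameter $2$, we have $\beta\le1$.

\begin{lemma}\label{lem:tips}
Let $F$ be any subset of the hyperplane $z=0$, and let $0<\lambda\le1$. If $\dist(p,F)\ge7\sqrt\lambda$, then some translate of $K$ contains $B(p,\beta\lambda)$ and is at distance at least $\lambda$ from $F$.
\end{lemma}

\begin{proof}
Assume that $z(p)\le0$; the other case is symmetric, with $a$ and $b$ exchanged. By convexity, $K$ contains the ball of radius $\beta\lambda$ centered at $a+\lambda(o-a)$. Let $K'$ be the translate that moves this center to $p$, and let $a'$ be the image of $a$. Then $|a'-p|\le2\lambda$, and hence $z(a')\le2\lambda$.

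Suppose that $|p'-f|<\lambda$ for some $p'\in K'$ and $f\in F$. Then $z(a')-z(p')<3\lambda$. The point $a'-2e_z$ lies in $K'$, which has diameter $2$. Therefore
\[
4\ \ge\ |p'-a'+2e_z|^2\ =\ |p'-a'|^2-4\bigl(z(a')-z(p')\bigr)+4 ,
\]
and so $|p'-a'|^2<12\lambda$. It follows that $|p-f|<2\lambda+\sqrt{12\lambda}+\lambda<7\sqrt\lambda$, a contradiction.
\end{proof}

\section{Hardness Results}

\subsection{Translates of a Convex Body}

\begin{theorem}\label{thm:body}
Let $K\subset\R^d$ be a semialgebraic convex body, where $d\ge3$. Given a network $H$ and $k$, one can construct in polynomial time an instance of \krem{} that $k$-simulates $H$. It has $O(kq\nu\mu^{2d+1})$ obstacles, each of which meets $O(k\mu^{2d})$ others.
\end{theorem}

\begin{proof}
Normalize $K$ as in Lemma~\ref{lem:tips}. We write $(x,y,z)$ for the point with first two coordinates $x,y$, last coordinate $z$, and all other coordinates zero. Put
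\[
h=\frac{\beta}{12\mu},\qquad x_c=10(2\mu+1)c\quad(c\in[q+1]).
\]

\emph{The skeleton.} The \emph{bus} of a vertex $v$ is the segment $\{(x,20,10v):0\le x\le x_{q+1}\}$.

Let $e=uv$ be the $j$-th edge of color $c$, and put $\ell_j=10(\mu+1-j)$. The \emph{row} of $e$ is the segment from $(x_c-\ell_j,3jh,0)$ to $(x_c+\ell_j,3jh,0)$. From its two ends, two \emph{arms} run to the points $(x_c\pm\ell_j,10,0)$. The left arm, at abscissa $\xi=x_c-\ell_j$, is joined to the bus of $u$ by a \emph{riser}, the polygonal path
\[
(\xi,10,0),\quad(\xi,10,10u),\quad(\xi,20,10u).
\]
The right arm is joined to the bus of $v$ in the same way. The \emph{gate} $g_e$ is the part of the row with $|x-x_c|\le\beta/4$. We assign the left arm, its riser, and the closed part of the row to the left of the gate to $u$. The corresponding pieces on the right are assigned to $v$.

Let $\Gamma^0_v$ be the union of the arms and row parts assigned to $v$. Let $\Gamma^1_v$ be the union of the bus of $v$ and the risers assigned to $v$. Let $\Gamma^0$ be the union of all rows and arms, let $\Gamma^1=\bigcup_v\Gamma^1_v$, and let $\Gamma=\Gamma^0\cup\Gamma^1$. Note that $\Gamma^0$ lies in the hyperplane $z=0$.

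\emph{The obstacles.} Let $O_c$ be the translate of $K$ that moves $o$ to $(x_c,0,0)$. Let $U$ be an open box containing $N_4(\Gamma)$, of volume $O(\mu q\nu)$. Let $W$ be a box of volume $O(\mu q\nu)$ that contains all vectors $w$ for which $K+w$ meets $U$. The walls are given by Lemma~\ref{lem:walls}, with $\lambda=(h/7)^2$ and $\rho=\beta\lambda=\Theta(\mu^{-2})$. The start and the target are the left endpoints of the buses of $s$ and $t$. The bounds in the statement follow from Lemma~\ref{lem:walls}.

\emph{Correctness.} We apply Lemma~\ref{lem:confine} with
\[
Z_v=N_h(\Gamma^0_v)\cup N_3(\Gamma^1_v),\qquad G_e=N_h(g_e).
\]

(a) The row and the arms of an edge form a U-shape. The U-shapes of one color are nested, and are at distance at least $3h$ from each other. Those of different colors are at distance at least $10$. The two parts of one U-shape outside its gate are at distance $\beta/2>2h$.

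The abscissas of the arms are distinct multiples of $10$, and every row has $y\le1/4$. Hence a riser is at distance more than $9$ from all rows, from all arms other than its own, and from all other risers. A riser assigned to $u$ has $y=10$ or $z=10u$ at each of its points, so it is at distance at least $10$ from every bus except that of $u$. The buses are at distance at least $10$ from each other and from $\Gamma^0$. This proves (a).

(b) A point $p\in U\setminus Z$ has $\dist(p,\Gamma^0)>h=7\sqrt\lambda$ and $\dist(p,\Gamma^1)>3$. By Lemma~\ref{lem:tips}, some translate of $K$ contains $B(p,\rho)$ and is at distance at least $\lambda\ge\rho$ from $\Gamma^0$. It has diameter $2$, so it is at distance at least $1$ from $\Gamma^1$. Thus $p$ is $\rho$-shielded, and hence blocked.

(c) Let $c=c(e)$. Every point of $G_e$ is within distance $\sqrt2\beta/4+h<\beta/2$ of $(x_c,0,0)$. Hence $G_e\subseteq O_c$.

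(d) The walls avoid $\Gamma$. The obstacle $O_c$ lies within distance $2$ of $(x_c,0,0)$, so it meets $\Gamma$ only in rows of color $c$. An $s$-$t$ path of $H$ is traced by following the buses of its vertices and the risers, arms and rows of its edges.

Finally, (a)--(d) remain true if the start, the target and the obstacles $O_c$ are moved by at most $\rho/2$. We can therefore choose all data rational in the original coordinates.
\end{proof}

\subsection{Unit Balls in a Thin Slab}

We first draw the network of a formula so that every edge crosses a common vertical band. Put $X=10(q+1)$.

\begin{lemma}\label{lem:draw}
Let $H$ be the network of a monotone formula with $m$ leaves. One can compute in polynomial time a plane drawing, made of horizontal and vertical segments, with the following properties.
\begin{itemize}
\item It uses $2m-1$ rows. The abscissas of all endpoints are multiples of $10$ in $[-20m,X+20m]$, and no vertical segment has its abscissa in $(0,X)$.
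\item Each edge of $H$ has its own row, on which the drawing contains the interval $[0,X]$.
\item If each of these $m$ rows is cut at a point of $(0,X)$, then the resulting components correspond to the vertices of $H$, and the two sides of each cut belong to the endpoints of its edge.
\end{itemize}
\end{lemma}

\begin{proof}
We draw a formula with $j$ gates in the range $-20j\le x\le X+20j$. The only leftmost point, the \emph{entry}, will belong to $s$. The only rightmost point, the \emph{exit}, will belong to $t$. A leaf is drawn as the segment $[0,X]$.

For a gate with subformulas $F_1$ and $F_2$, draw $F_1$ above $F_2$ with one spare row between them. Prolong both entries to $x=-20j+10$ and both exits to $x=X+20j-10$. For an \textsc{or}-gate, join the two entries by a vertical segment, and likewise the two exits. For an \textsc{and}-gate, go down from the exit of $F_1$ to the spare row, then left along that row, then down to the entry of $F_2$. In both cases, prolong the entry of $F_1$ and the exit of $F_2$ by $10$ more units. No other intersections arise.
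\end{proof}

\begin{theorem}\label{thm:slab}
Let $0<\eps\le1$ be rational. Given the network $H$ of a monotone formula and $k$, one can construct an instance of \srem{} that $k$-simulates $H$, in time polynomial in the size of the formula and in $1/\eps$. The instance also $k$-simulates $H$ if the curve may leave the slab.
\end{theorem}

\begin{proof}
We use cylindrical coordinates, writing $\langle x,r,\theta\rangle$ for the point $(x,r\cos\theta,r\sin\theta)$. Put
\[
h=\frac{\eps}{80m},\qquad \delta=\frac{h^2}{100},\qquad \rho=\frac\delta4,\qquad x_c=10c .
\]
Place the drawing of Lemma~\ref{lem:draw} in the $(x,\theta)$-plane, with its $i$-th row at $\theta=4ih$. All of it has $0<\theta<\eps/10$. Let $\theta_e$ be the angle of the row of the edge $e$.

\emph{The skeleton.} Map each point $(x,\theta)$ of the drawing to $\langle x,1+\delta,\theta\rangle$, with one exception for each edge $e$. On the row of $e$, the part with $|x-x_{c(e)}|<2$ is lowered to radius $1-\delta$. We call it the \emph{dip} of $e$, and we attach it to the rest of the row by two radial segments at $x=x_{c(e)}\pm2$. The result is $\Gamma$.

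\emph{The obstacles.} Let $O_c$ be the unit ball centered at $(x_c,0,0)$. Put $X'=X+20m+1$, and let
\[
U=\{\langle x,r,\theta\rangle: |x|<X',\ 1/2<r<3/2,\ |\theta|<\eps/5\}.
\]
The walls are the unit balls given by Lemma~\ref{lem:walls} for $W=[-X',X']\times[-1,3]\times[-\eps/2,\eps/2]$. Their centers lie in the slab. The start and the target are rational points within distance $\rho/2$ of the images of the entry and the exit.

\emph{Correctness.} Let $P$ be the set of points of the $(x,\theta)$-plane within $\ell_\infty$-distance $h$ of the drawing. Let $P_e\subset P$ be the rectangle given by $|x-x_{c(e)}|\le\sqrt\delta/2$ and $|\theta-\theta_e|\le h$. Segments of the drawing that do not touch are at $\ell_\infty$-distance at least $4h$. By Lemma~\ref{lem:draw}, the closure of $P\setminus\bigcup_eP_e$ therefore has one component $P_v$ for each vertex $v$.

Let $Z_v$ and $G_e$ consist of the points $\langle x,r,\theta\rangle$ with $|r-1|\le5\delta$ and with $(x,\theta)$ in $P_v$ and $P_e$, respectively. Condition (a) of Lemma~\ref{lem:confine} holds. So does (d), since $O_c$ meets $\Gamma$ only in the dips of edges of color $c$, and $\Gamma$ lies in the slab.

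For (b) and (c), let $p=\langle x,r,\theta\rangle\in U$, and let $f=\langle x',r',\theta'\rangle$ range over $\Gamma$. The point $p$ is $\rho$-shielded if some $w\in W$ satisfies $|p-w|\le1-\rho$, and $|f-w|\ge1+\rho$ for all $f$. We mostly use centers $w=\langle x,R,\theta\rangle$ with $1.9\le R\le2.1$; these lie in $W$. As $|\theta-\theta'|\le0.3$, they satisfy
\begin{equation}\label{eq:outer}
\begin{aligned}
|f-w|^2&=(x-x')^2+(R-r')^2+2Rr'\bigl(1-\cos(\theta-\theta')\bigr)\\
&\ge(x-x')^2+(\theta-\theta')^2+(R-r')^2 .
\end{aligned}
\end{equation}
If $p\notin Z$, then one of the following three cases applies.

\medskip
\noindent\emph{Case 1: $r<1-5\delta$.} Take $w=(x,-3\delta,0)$. Then $|p-w|\le r+3\delta\le1-2\delta$. Projecting onto the radial direction of $f$ gives $|f-w|\ge r'+3\delta\cos\theta'\ge1+\delta$.

\smallskip
\noindent\emph{Case 2: $r>1+5\delta$.} Take $R=2+3\delta$. Then $|p-w|\le1-2\delta$ and $|f-w|\ge R-r'\ge1+2\delta$.

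\smallskip
\noindent\emph{Case 3: $|r-1|\le5\delta$ and $(x,\theta)\notin P$.} Take $R=2-6\delta$. Then $|p-w|\le1-\delta$, and \eqref{eq:outer} gives
\[
|f-w|^2\ge h^2+(1-7\delta)^2\ge1+86\delta\ge(1+\delta)^2 .
\]

This proves (b). For (c), let $p\in G_e$ and $c=c(e)$. If $r\le1-\delta/4$, then
\[
(x-x_c)^2+r^2\le\delta/4+(1-\delta/4)^2<1,
\]
so $p\in O_c$. Otherwise take $R=2-\delta/2$, which gives $|p-w|\le1-\rho$. If $f$ lies on the dip of $e$, then $|f-w|\ge R-r'=1+\delta/2$. Every other $f$ has $|x-x'|\ge1$ or $|\theta-\theta'|\ge3h$, so the estimate of Case~3 applies. Hence $p$ is $\rho$-shielded.

Lemma~\ref{lem:confine} now applies, whether or not motions are confined to the slab.
\end{proof}

\subsection{A Ladder among Unit Disks}

\begin{theorem}\label{thm:ladder}
Given a bipartite network $H$, an integer $k$, and a rational $L\ge200\mu^3$, one can construct an instance of \lrem{} with ladder length $L$ that $k$-simulates $H$, in time polynomial in the input size and in $L$. It has $kq\cdot\poly(\mu,\nu,L)$ disks, each of which meets $O(k)$ others.
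\end{theorem}

\begin{proof}
Put $D=10\mu L$, $x_c=(2\mu\nu+1)Dc$ and $p_c=(x_c,0)$. Let $y_v=Dv$ for the vertices $v$ on one side of the bipartition, and $y_v=-Dv$ for those on the other side.

\emph{The skeleton.} The \emph{bus} of $v$ is the segment $[0,x_{q+1}]\times\{y_v\}$. If $e=uv$ is the $j$-th edge of color $c$, its \emph{corridor} is the part of the line $x=x_c+jy$ between the heights $y_u$ and $y_v$. It passes through $p_c$. Buses and corridors are called \emph{tracks}. A \emph{room} is a disk of radius $L$ centered at an endpoint of a corridor. Let $\Gamma$ be the union of the tracks and the rooms. The coordinates give the following facts.
\begin{itemize}
\item[(F1)] Two buses are at distance at least $D$, and so are two corridors of different colors. In particular this holds for any two parallel tracks.
\item[(F2)] The angle between two nonparallel tracks has sine at least $1/(1+\mu^2)\ge1/(2\mu^2)$.
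\item[(F3)] The center of a room is at distance at least $D$ from every other center and from every $p_c$. It is at distance at least $D/\sqrt{1+\mu^2}\ge5L$ from every track other than its own bus and corridor.
\end{itemize}

\emph{The obstacles.} Let $O_c$ be the unit disk centered at $p_c$. Let $Q$ be the interior of the bounding box of $N_{3L}(\Gamma)$, and let $W$ be the bounding box of $N_{5L}(\Gamma)$. The walls are the unit disks given by Lemma~\ref{lem:walls} with $\rho=0.1$. The start and the target are horizontal placements, centered at the centers of rooms on the buses of $s$ and $t$. Let $U$ be the set of placements with midpoint in $Q$.

\emph{Correctness.} Let $p$ be a point of a placement in $U$, and suppose that $p$ is not $\rho$-shielded. Then $\dist(p,\Gamma)<1.1$, since otherwise the unit disk centered at $p$ would shield it. Suppose moreover that $p$ is at distance more than $2$ from all rooms and from all tracks except one track $T$. Then $p$ is within distance $0.2$ of the line of $T$. Otherwise, push $p$ away from that line until its distance from the line is $1.1$. This moves it by at most $0.9$, and the unit disk centered at the new point shields $p$.

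We say that a placement is \emph{near} a room if its midpoint is within distance $2L$ of the center of the room. It \emph{follows} a track $T$ if its midpoint is within distance $L$ of $T$ and its middle half is within distance $0.2$ of the line of $T$. Both conditions are closed. It is \emph{aligned} with $T$ if the angle between them has sine less than $1/(4\mu^2)$. By (F2), all tracks aligned with a given placement are parallel. A placement that follows $T$ is aligned with $T$, so by (F1) it follows no other track.

\begin{claim}\label{cl:follow}
A placement in $U$ that is not blocked is near a room or follows a track.
\end{claim}

To prove the claim, consider such a placement that is not near any room. It contains no shielded point, and it is at distance more than $2$ from all rooms. By (F1), the tracks within distance $2$ of it are at most one bus and at most $\mu$ corridors of a single color. These are pairwise nonparallel, so at most one of them is aligned with the placement.

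Each nonaligned track is within distance $2$ of a part of the ladder of length at most $4\cdot4\mu^2$. These parts have total length at most $16\mu^2(\mu+1)<L/4$. Hence each of the two outer quarters of the ladder contains a point at distance more than $2$ from all nonaligned tracks. Both points are within distance $1.1$ of $\Gamma$. So an aligned track $T$ exists, both points are within distance $1.1$ of $T$, and both are within distance $0.2$ of its line. The middle half of the ladder lies between the two points, so the placement follows $T$. This proves the claim.

For a placement that follows the corridor of $e$, project its midpoint onto the line of that corridor. Let $G_e$ consist of the placements for which this projection is within distance $1/2$ of $p_{c(e)}$. Let $Z_v$ consist of the placements that
\begin{itemize}
\item are near a room centered on the bus of $v$; or
\item follow the bus of $v$; or
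\item follow the corridor of an edge $e$ incident to $v$, with the projection at distance at least $1/2$ from $p_{c(e)}$ on the side of the bus of $v$.
\end{itemize}

We check the conditions of Lemma~\ref{lem:confine}. A placement follows at most one track, and by (F3) it is near at most one room. If it does both, then the track is within distance $3L$ of the center of the room, so by (F3) it is the room's own bus or corridor. In the latter case, the projection is within distance $2L$ of the center, and so lies more than $1/2$ beyond $p_c$ on the side of the room. This proves (a).

Condition (b) is Claim~\ref{cl:follow}. The midpoint of a placement in $G_e$ is within distance $0.7$ of $p_{c(e)}$, which gives (c). For (d), slide the ladder along the buses and corridors of the given path, and turn it about its midpoint at the centers of rooms. The ladder stays in $\Gamma$, which the walls avoid, and $O_c$ meets $\Gamma$ only in corridors of color $c$.

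The bounds in the statement follow from Lemma~\ref{lem:walls}, since $W$ has area $q\cdot\poly(\mu,\nu,L)$.
\end{proof}

\section{Extensions and Applications}

We first show that the problems of Theorems~\ref{thm:body} and~\ref{thm:ladder} are as hard as obstacle removal can be. Call an obstacle removal problem \emph{semialgebraic} if its configuration space, and the set of configurations that collide with each obstacle, are subsets of a fixed $\R^N$ given by Boolean combinations of rational polynomial inequalities of bounded degree. This includes \krem{} and \lrem{}. It also includes polyhedral robots with a fixed number of joints among polyhedral obstacles.

\begin{theorem}\label{thm:complete}
Let $K\subset\R^d$ be a semialgebraic convex body, where $d\ge3$. Then \krem{}, \lrem{} and \cp{} are equivalent under polynomial-time reductions that preserve the optimum. Every semialgebraic obstacle removal problem reduces to each of them in the same sense.
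\end{theorem}

\begin{proof}
\cp{} reduces to both geometric problems by Theorems~\ref{thm:body} and~\ref{thm:ladder} with $k=q$. For the ladder, we first make the network bipartite and set $L=200\mu^3$.

For the other direction we use a result of Schwartz and Sharir~\cite{SS}. For fixed $N$, one can compute in polynomial time a partition of $\R^N$ into connected semialgebraic cells, on each of which the given polynomials have constant signs. One can also compute which cells are adjacent, meaning that one meets the closure of the other.

Take the adjacency graph of the cells in the configuration space, and color each cell by the obstacles with which its configurations collide. Attach new colorless vertices $s$ and $t$ to the cells of the start and the target. A union of cells is path-connected exactly when these cells induce a connected subgraph. Hence the solutions are exactly the color sets that contain all colors of some $s$-$t$ path.
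\end{proof}

In the corollaries, $K\subset\R^d$ is any semialgebraic convex body with $d\ge3$, and $\eps>0$ is any constant.

\begin{corollary}\label{cor:hard}
Each of \krem{}, \lrem{} and \srem{}
\begin{itemize}
\item[(a)] is \W\emph{[SAT]}-hard parameterized by $k$;
\item[(b)] is not \FPT{} cost approximable with any computable ratio, unless $\FPT=\W[2]$; and
\item[(c)] is \NP-hard to approximate within $2^{(\log n)^{1-\gamma}}$, for every $\gamma>0$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:body}, \ref{thm:slab} and~\ref{thm:ladder}, finding a minimum-weight satisfying assignment of a monotone formula reduces to each problem in polynomial time, preserving the optimum. For monotone formulas, (a) is standard~\cite{DF}. Statement (b) was proved by Marx~\cite[Corollary~5]{Marx} for monotone circuits of depth~$4$, which unfold into formulas of polynomial size. Statement (c) was proved by Dinur and Safra~\cite{DS} for monotone formulas of depth~$3$. Since (c) holds for every $\gamma>0$, it survives a polynomial increase in size.
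\end{proof}

All three problems can be solved in time $n^{k+O(1)}$, by computing the cells and trying every set of $k$ obstacles. The next corollary shows that little can be saved.

\begin{corollary}\label{cor:seth}
Under ETH, none of the three problems can be solved in time $f(k)n^{o(k)}$. Under SETH, neither \krem{} nor \lrem{} can be solved in time $O(n^{k-\gamma})$, for any fixed $k\ge3$ and $\gamma>0$.
\end{corollary}

\begin{proof}
We use the splitting argument of P\u{a}tra\c{s}cu and Williams~\cite{PW}. Take a CNF formula of bounded clause width, with $N$ variables and $M=\poly(N)$ nonempty clauses. Split the variables into $k$ groups of nearly equal size. Create one color for each assignment to each group, so that $q=O(k2^{N/k})$.

Let $H$ be a series composition of $k+M$ bundles of parallel edges. The bundle of a group has one edge for each assignment to that group. The bundle of a clause has one edge for each assignment to a group that satisfies the clause. Then $H$ has a feasible set of size $k$ exactly when the formula is satisfiable. Moreover, $H$ is bipartite, it is the network of a monotone formula, and $\mu,\nu\le M+k+1$.

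Fix $k$. All three constructions have size and running time $(qM)^{O(1)}$, with an exponent that does not depend on $k$. An $f(k)n^{o(k)}$-time algorithm would therefore decide 3-SAT in time $O(2^{\alpha N})$ for every $\alpha>0$, by taking $k$ large. This proves the first statement.

Theorems~\ref{thm:body} and~\ref{thm:ladder} produce only $n=q\cdot\poly(N)$ obstacles, and by Lemma~\ref{lem:walls} they do so in time $q^2\poly(N)$. We may assume $\gamma\le1$, so that $k-\gamma\ge2$. An $O(n^{k-\gamma})$-time algorithm would then decide satisfiability in time $2^{(1-\gamma/k)N}\poly(N)$ for every clause width, contradicting SETH.
\end{proof}

In the plane, the problem is \FPT{} for convex obstacles that each meet at most $h(k)$ others~\cite{EK}. Even this special case fails with three degrees of freedom.

\begin{corollary}\label{cor:sparse}
\krem{} is \NP-hard, and \W\emph{[1]}-hard parameterized by $k$, on instances in which every obstacle meets $O(k)$ others. The same holds for \lrem{} with any fixed rational length $L\ge12800$.
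\end{corollary}

\begin{proof}
Eiben and Kanj~\cite[Lemma~3.5]{EK} give a polynomial-time parameterized reduction from \textsc{Multi-Colored Clique} to \cp{}. In their instances, every edge joins a colorless vertex to a vertex of degree two with a single color, and every color appears on at most two vertices. The corresponding network is bipartite and has multiplicity $\mu\le4$. Apply Theorems~\ref{thm:body} and~\ref{thm:ladder}, noting that $200\cdot4^3=12800$.
\end{proof}

\end{document}
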